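\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\glie}{\mathfrak g}
\newcommand{\alie}{\mathfrak a}
\newcommand{\llie}{\mathfrak l}
\newcommand{\Sec}{\mathcal S}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Wcal}{\mathcal W}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}
\newtheorem{assume}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

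\title[Dynamical cocycle super-rigidity]{A short proof of\\ dynamical cocycle super-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a higher rank semisimple Lie group, possibly with rank one factors, and let $\Gamma$ be a weakly irreducible lattice in $G$. Lee's dynamical cocycle super-rigidity theorem describes the square integrable linear cocycles over weakly irreducible actions of $G$ and $\Gamma$. Each is cohomologous to a representation of $G$ times a commuting amenable error that does not affect the Lyapunov data.

We give a short proof that does not use Zimmer's cocycle super-rigidity theorem. The representation is read off from the Oseledets splittings: the operators that multiply each Lyapunov subspace by its exponent fit together into a homomorphism of Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

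Let $G$ be a connected semisimple real algebraic group with no compact factors and with real rank at least $2$. A lattice $\Gamma<G$ is \emph{weakly irreducible} if some finite index subgroup of it is a product of irreducible lattices in normal subgroups of $G$ of rank at least $2$. Rank one factors of $G$ are allowed, so neither group need have property (T). A basic example is $\SL(2,\Z[\sqrt2])$ in $\SL(2,\R)\times\SL(2,\R)$.

In \cite{Lee}, Lee extended local and global rigidity theorems for hyperbolic actions \cite{MQ,BRHW} to these groups. The central result there is a super-rigidity theorem for cocycles, which is the subject of this paper. We prove it in its full form. We do not revisit the deduction of local and global rigidity from it.

\subsection{Dynamical cocycle super-rigidity}

\subsubsection*{Setting} The following assumptions are in force unless we say otherwise.

\begin{assume}\label{std}
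$G=\mathbb G(\R)$, where $\mathbb G$ is a connected, simply connected, semisimple algebraic group over $\R$ of real rank at least $2$. The simple factors of $G=G_1\times\dots\times G_n$ are non-compact. $\Gamma$ is a weakly irreducible lattice in $G$, and $D$ is $G$ or $\Gamma$.
\end{assume}

For a simple factor $F$, let $F^c$ be the product of the others. A probability measure preserving $G$-action is \emph{weakly irreducible} if it is ergodic and $F^c$ is ergodic for each rank one factor $F$.

\begin{assume}\label{std2}
$D$ acts on a standard probability space $(S,\mu)$ and preserves $\mu$. If $D=G$, the action is weakly irreducible. If $D=\Gamma$, the induced $G$-action on $(G\times S)/\Gamma$ is weakly irreducible.
\end{assume}

\subsubsection*{Lyapunov spectrum}
For an invertible linear map $M$, let $\|M\|$ be the larger of the operator norms of $M$ and $M^{-1}$. A measurable cocycle $\beta:D\times S\to\GL(d,\R)$ is \emph{$L^p$-integrable} if $\ln\|\beta(g,\cdot)\|\in L^p(S)$ for each $g\in D$. It is \emph{quasi $L^p$-integrable} if it is cohomologous to such a cocycle. We write $\Sp(\beta_g)$ for the Lyapunov exponents, with multiplicities, of the $\Z$-cocycle $\beta(g^m,x)$. We write $\Sp(M)$ for the logarithms of the moduli of the eigenvalues of $M$.

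\begin{THM}[Simple form of Theorem \ref{thm:main}]\label{thm:intro}
Let $\beta:D\times S\to\GL(d,\R)$ be an $L^2$-integrable cocycle. Then $\beta$ is cohomologous to $\pi\cdot c$, where $\pi$ is a representation of $G$ and $c$ is a cocycle into an amenable algebraic group centralizing $\pi(G)$. For every $g\in D$ we have $\Sp(\beta_g)=\Sp(\pi(g))$ almost everywhere.
\end{THM}

This contains \cite[Theorem 3]{Lee}. Theorem \ref{thm:main} contains the full versions, \cite[Theorems 4.3 and 4.9]{Lee}, which also describe the Lyapunov subspaces and the algebraic hull.

\begin{rmk}
The proof gives slightly more than is stated in \cite{Lee}. The conclusion holds on $S$ itself, with no finite extension. For $D=G$, $L^1$-integrability is enough. The error $c$ is quasi $L^2$-integrable, as was expected in \cite[Remark 4.11]{Lee}.
\end{rmk}

\subsubsection*{Earlier work}
Zimmer \cite{Zimbook} extended Margulis' super-rigidity theorem \cite{M} to cocycles with semisimple algebraic hull. Other approaches to super-rigidity are due to Feres and Labourie \cite{FL}, Furman and Monod \cite{FuM}, and Bader and Furman \cite{BF}. When all factors have higher rank, Zimmer \cite{Zimalg} and Fisher and Margulis \cite{FM} treated integrable cocycles with arbitrary hull and obtained a compact error.

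Lee's proof follows the plan of \cite{FM}. It applies Zimmer's theorem to the semisimple part of the hull. It controls the central torus using Shalom's theorem on reduced cohomology \cite{Sh}, Delorme's classification of unitary representations with non-zero first cohomology, and growth estimates for harmonic cocycles. It then handles the unipotent radical by adapting a second super-rigidity argument from \cite{FM}. None of these steps is needed below.

\subsection{Outline of the paper}

For $g\in G$, let $\Lambda(g)$ be the field of linear maps that multiplies each Lyapunov subspace of $g$ by its exponent. Section \ref{sec:pre} collects its formal properties, along with the standard results that we quote.

The heart of the paper is Proposition \ref{prop:key}. The fields $\Lambda(\exp H)$ span a $G$-module that is a sum of finite dimensional ones. On this module a hyperbolic element $H\in\glie$ acts by
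\[
H\cdot s=[\Lambda(\exp H),s].
\]
Averaging over the Weyl group shows that the module has no invariant vectors. These facts force $H\mapsto\Lambda(\exp H)$ to extend to a homomorphism of Lie algebras. The homomorphism has the right exponents by construction, and the error commutes with it by equivariance. The rest of Section \ref{sec:main} shows that the error is amenable and passes from $G$ to $\Gamma$. Section \ref{sec:R}, on $\R$-valued cocycles, is used only for $\Gamma$.

Several ingredients are borrowed. The use of Oseledets' theorem in super-rigidity, and the finite dimensionality argument of Lemma \ref{lem:finite}, are due to Margulis \cite[Chapters V and VII]{M}; see also \cite{FL}. The invariance of Oseledets data under commuting elements is exploited in \cite{Zimalg,FM,FuM}. Lemma \ref{lem:group}(2) is a form of the higher rank Oseledets theorem \cite{BRHW2}. Theorem \ref{thm:R} is a special case of a result that Lee derives from \cite{Sh}, and our averaging proof is in the spirit of the theory of harmonic cocycles \cite{EO}. What we believe to be new is the construction of the representation from the commutator identity above.

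\section{Preliminaries}\label{sec:pre}

\subsection{Algebraic groups}\label{sec:alg}

A \emph{real algebraic group} is a Zariski closed subgroup $L<\GL(d,\R)$, and $\llie$ denotes its Lie algebra. We use three standard facts.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} (Chevalley) $L$ is the stabilizer of a line in a finite direct sum of tensor powers of $\R^d$. Hence $\llie$ is the stabilizer of that line in $\mathfrak{gl}(d,\R)$.
\item\label{A2} Every homomorphism $\glie\to\llie$ is the differential of a rational homomorphism $G\to L$. The $L$-conjugacy classes in $\Hom(\glie,\llie)$ are open, because $H^1(\glie,\llie)=0$ \cite{NR}. So there are countably many of them.
\item\label{A3} In an irreducible real representation, a connected amenable Lie group acts by similarities of some inner product. Indeed the image is reductive, its semisimple part is compact, and by Schur's lemma its centre acts by real or complex scalars.
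\end{enumerate}

The group $G$ is connected. Fix a maximal split abelian subalgebra $\alie\subset\glie$, with Weyl group $\Wcal$, and put $A=\exp\alie$. An element of $\glie$ is \emph{hyperbolic} if it is conjugate into $\alie$. Hyperbolic elements span $\glie$, and they are diagonalizable over $\R$ in every finite dimensional representation. Each $g\in G$ is a product $g_eg_hg_u$ of commuting elements, where $g_e$ lies in a compact subgroup, $g_h$ is the exponential of a hyperbolic element, and $g_u$ is unipotent.

For a restricted root $\alpha$, put $A_\alpha=\exp(\ker\alpha)$ and let $Z_\alpha$ be the centralizer of $A_\alpha$ in $G$. It contains $A$ and the root groups of $\pm\alpha$. By the Bruhat decomposition there is a finite sequence of roots with
\begin{equation}\label{eq:bruhat}
G=Z_{\alpha_1}Z_{\alpha_2}\cdots Z_{\alpha_r}.
\end{equation}

\subsection{Cocycles and bundles}

Identities between cocycles are understood to hold for each group element and almost every point. Over an ergodic action, a cocycle is cohomologous to one with values in a minimal real algebraic group, its \emph{algebraic hull} \cite[9.2.1]{Zimbook}. We need the amenable reduction theorem \cite[9.2.3]{Zimbook} in the following form.

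\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} Over an ergodic action of $A$, a cocycle into a real algebraic group $Z$ is cohomologous, by a $Z$-valued map, to a cocycle into an amenable algebraic subgroup of $Z$.
\end{enumerate}

A cocycle $\beta$ defines a \emph{$D$-bundle} $E_\beta=S\times\R^d$, with $g(x,v)=(gx,\beta(g,x)v)$. A $D$-bundle $E$ is \emph{$L^p$} if its fibres carry a measurable family of Euclidean norms such that $x\mapsto\ln\|g\|_x$ is in $L^p$ for every $g$. Here $\|g\|_x=\|g:E_x\to E_{gx}\|$. Thus $E_\beta$ is $L^p$ exactly when $\beta$ is quasi $L^p$-integrable. Sums, tensor products, $\Hom$ bundles, invariant subbundles and quotients of $L^p$ bundles are again $L^p$.

Let $\Sec(E)$ be the space of measurable sections of $E$, modulo null sets, with the action $(g\cdot s)(gx)=g(s(x))$. On a finite dimensional subspace invariant under a closed subgroup, the action of that subgroup is measurable and therefore smooth.

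\begin{lem}\label{lem:sections}
If a group $B$ is ergodic on $S$ and $E$ is a $B$-bundle, then $\Sec(E)^B$ is finite dimensional.
\end{lem}

\begin{proof}
Take a maximal family of invariant sections that are linearly independent at almost every point. By ergodicity, any invariant section lies in their span at almost every point. Its coefficients are invariant functions, hence constant.
\end{proof}

\begin{lem}\label{lem:ergodic}
In a weakly irreducible $G$-action, every $A_\alpha$ is ergodic.
\end{lem}

\begin{proof}
By the Mautner phenomenon, an $L^2$ function fixed by $a\in A$ is fixed by every simple factor in which $a$ has a non-trivial component. Let $F$ be the factor to which $\alpha$ belongs. Then an $A_\alpha$-invariant function is $F^c$-invariant. If $F$ has higher rank, it is also $F$-invariant. In both cases it is constant.
\end{proof}

\subsection{Lyapunov subspaces and exponents}

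Let $g$ be an invertible measure preserving transformation of $S$, and let $E$ be an $L^1$ bundle for the $\Z$-action it generates. Oseledets' theorem \cite{O} gives, for almost every $x$, a measurable invariant splitting $E_x=\bigoplus_\lambda E_\lambda(x)$. A non-zero vector $v\in E_x$ has growth rates $\chi^\pm(v)=\lim_{m\to+\infty}\frac1m\ln|g^{\pm m}v|$, and
\begin{equation}\label{eq:crit}
v\in E_\lambda(x)\iff \chi^+(v)\le\lambda\ \text{ and }\ \chi^-(v)\le-\lambda .
\end{equation}
In that case both inequalities are equalities. The \emph{Lyapunov operator}
\[
\Lambda(g)=\Lambda_E(g)\in\Sec(\End E)
\]
is multiplication by $\lambda$ on $E_\lambda(x)$. Oseledets' theorem also gives $\tr\Lambda(g)=\lim\frac1m\ln|\det g^m|$, where determinants are measured in the given norms. We abbreviate $\Lambda_{E_\beta}$ to $\Lambda_\beta$.

\begin{lem}\label{lem:funct}
Let $E,E'$ be $L^1$ bundles for $g$, with Lyapunov operators $\Lambda,\Lambda'$.
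\begin{enumerate}
\item If a measurable bundle map $T:E\to E'$ commutes with $g$, then $T\Lambda=\Lambda'T$. In particular $\Lambda$ does not depend on the norms, and it passes to invariant subbundles and quotients.
\item The Lyapunov operator of $E\otimes E'$ is $\Lambda\otimes1+1\otimes\Lambda'$. That of $\Hom(E,E')$ is $T\mapsto\Lambda'T-T\Lambda$.
\item If $s\in\Sec(\End E)$ and $g\cdot s=e^ts$, then $[\Lambda,s]=ts$.
\item If $E=E_\beta$ and $\beta$ takes values in a real algebraic group $L$, then $\Lambda$ takes values in $\llie$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Poincar\'e recurrence, the norm of $T$ at $g^mx$ is bounded along a sequence $m\to+\infty$ and along a sequence $m\to-\infty$. So $\chi^\pm(Tv)\le\chi^\pm(v)$ whenever $Tv\ne0$, and \eqref{eq:crit} applies.

(2) The first formula holds because $|v\otimes v'|=|v||v'|$. The second follows by applying (1) to the evaluation map $\Hom(E,E')\otimes E\to E'$.

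(3) The section $s$ defines an equivariant map to $\End E$ from the line bundle on which $g$ acts by $e^t$. Apply (1) and (2).

(4) The line in \ref{A1} gives an invariant subbundle of a sum of tensor powers of $E$. By (1) and (2), $\Lambda(x)$ stabilizes this line.
\end{proof}

\begin{lem}\label{lem:group}
Let $E$ be an $L^1$ $G$-bundle and $g,h\in G$.
\begin{enumerate}
\item $h\cdot\Lambda(g)=\Lambda(hgh^{-1})$.
\item If $g$ and $h$ commute, then $\Lambda(gh)=\Lambda(g)+\Lambda(h)$.
\item $\Lambda(g)=\Lambda(g_h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $h$ is an isomorphism from $(E,g)$ to $(E,hgh^{-1})$, and $\Lambda$ does not depend on the norms.

(2) By (1), $\Lambda(h)$ commutes with $g$. So it commutes with $\Lambda(g)$, by Lemma \ref{lem:funct}(1). Let $v\in E_x$ be a joint eigenvector, with eigenvalue $\lambda$ for $\Lambda(g)$ and $\lambda'$ for $\Lambda(h)$. There are measurable functions $\epsilon_m\to0$ such that $h^m$ has operator norm at most $e^{m(\xi+\epsilon_m(y))}$ on the $\xi$-eigenspace of $\Lambda(h)(y)$, for each $\xi$. Hence
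\[
|h^mg^mv|\le e^{m(\lambda'+\epsilon_m(g^mx))}\,|g^mv|.
\]
Since $g$ preserves $\mu$, we have $\epsilon_m\circ g^m\to0$ in measure, and so almost everywhere along a subsequence. Thus $\chi^+(v)\le\lambda+\lambda'$ for $gh$. The same argument for the inverses gives $\chi^-(v)\le-\lambda-\lambda'$. Now use \eqref{eq:crit}.

(3) The function $\tau(g)=\int\ln\|g\|_x\,d\mu$ is finite, measurable, symmetric and subadditive. By Steinhaus' theorem it is bounded on compact sets. By Fatou's lemma, $\Lambda(g)=0$ whenever $\liminf\tau(g^m)/m=0$. This applies to $g_e$. It also applies to $g_u$: the Jacobson--Morozov theorem gives $a\in G$ with $ag_ua^{-1}=g_u^2$, so $\tau(g_u^{2^k})\le2k\tau(a)+\tau(g_u)$. Now use (2).
\end{proof}

\subsection{Induced actions}\label{sec:ind}

Given a Borel section $\sigma:G/\Gamma\to G$, put $\kappa(g,y)=\sigma(gy)^{-1}g\sigma(y)\in\Gamma$. The space induced from a $\Gamma$-space $S$ is $X=G/\Gamma\times S$, with $g(y,x)=(gy,\kappa(g,y)x)$. A cocycle $\beta$ over $S$ induces the cocycle $\tilde\beta(g,(y,x))=\beta(\kappa(g,y),x)$ over $X$. For fixed $y$, the substitution
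\begin{equation}\label{eq:subst}
g=\sigma(y')\gamma\sigma(y)^{-1},\qquad\text{that is,}\qquad y'=gy,\quad\gamma=\kappa(g,y),
\end{equation}
identifies Haar measure on $G$ with the product measure on $G/\Gamma\times\Gamma$.

As in \cite[\S2]{Sh} and \cite[\S3.7]{FM}, we choose $\sigma$ so that induction preserves integrability. Let $|g|$ be the distance from $e$ to $g$ in a left invariant Riemannian metric, and put $r(y)=\min_{g\in y}|g|$. The group $\Gamma$ is finitely generated, and its word length satisfies $|\gamma|_\Gamma=O(1+|\gamma|)$ \cite{LMR}. Also $r\in L^2(G/\Gamma)$, by reduction theory \cite[\S5]{KM}. Both facts are elementary for cocompact lattices. They are proved in the references for irreducible higher rank lattices, and they are stable under products and commensurability.

Choose $\sigma$ with $|\sigma(y)|\le r(y)+1$. Then $|\kappa(g,y)|\le r(gy)+|g|+r(y)+2$, so $|\kappa(g,\cdot)|_\Gamma\in L^2(G/\Gamma)$. The $L^2$ norm of $\ln\|\gamma\|_x$ is subadditive in $\gamma$, hence $O(|\gamma|_\Gamma)$. It follows that $L^2$ bundles induce $L^2$ bundles. In the same way, $\R$-valued $L^2$ cocycles induce $L^2$ cocycles.

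\section{Sublinear growth of \texorpdfstring{$\R$}{R}-valued cocycles}\label{sec:R}

In this section the action need not be ergodic.

\begin{theorem}\label{thm:R}
Let $\Gamma$ act on $(S,\mu)$ preserving $\mu$, with induced space $X$. Suppose that $L^2(X)^{F^c}=L^2(X)^G$ for each rank one factor $F$. Let $\delta:\Gamma\times S\to\R$ be a cocycle with $\delta(\gamma,\cdot)\in L^2(S)$ for all $\gamma$. Then $\delta(\gamma^m,x)/m\to0$ for every $\gamma\in\Gamma$ and almost every $x$.
\end{theorem}

\begin{proof}
The formula $(g*f)(gz)=f(z)+\tilde\delta(g,z)$ defines an affine isometric action of $G$ on the real Hilbert space $L^2(X)$. It is measurable, hence continuous. Let $\rho$ be its linear part. For any $f$, the projection of $g*f-f$ to $L^2(X)^G$ is a homomorphism from $G$ to an abelian group, so it vanishes.

\smallskip
\noindent\textbf{Step 1: almost fixed points.}
Let $\nu_i$ be normalized Haar measure on a bounded, open, symmetric neighbourhood of $e$ in $G_i$. Put
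\[
P_if=\int g*f\,d\nu_i(g),\qquad e_i(f)=\int\|g*f-f\|^2\,d\nu_i(g).
\]
Write $b(g)=g*f-f$ and $v=P_if-f$. Since $\rho(g)^{-1}b(g)=-b(g^{-1})$ and $\nu_i$ is symmetric, $\int\langle b(g),\rho(g)v-v\rangle\,d\nu_i=-2\|v\|^2$. Therefore
\[
e_i(P_if)=e_i(f)-4\|v\|^2+\int\|\rho(g)v-v\|^2\,d\nu_i\le e_i(f).
\]

The product of the higher rank factors has property (T), so it fixes some $f$ \cite[1.6.1 and 2.12.4]{BHV}. Put $f_k=(P_1\cdots P_n)^kf$ and $Q_i=\prod_{j\ne i}\rho(\nu_j)$. For $j\ne i$, the map $P_j$ commutes with $G_i$ and with $P_i$. Hence
\[
e_i(f_k)\le e_i\Big(\prod_{j\ne i}P_j^kf\Big)=\int\|Q_i^k(g*f-f)\|^2\,d\nu_i(g).
\]
If $G_i$ has higher rank, the right side is $0$.

Suppose $G_i$ has rank one. The operator $Q_i$ is a self-adjoint contraction. By strict convexity, a vector with $Q_iv=\pm v$ is $G_i^c$-invariant, hence $G$-invariant. By the spectral theorem, $Q_i^k\to0$ strongly on the orthogonal complement of $L^2(X)^G$, which contains $g*f-f$. So $e_i(f_k)\to0$ for all $i$.

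On a compact set $K\subset G$, Haar measure is at most a multiple of some convolution power of $\nu_1\times\dots\times\nu_n$. The triangle inequality now gives
\begin{equation}\label{eq:almost}
\int_K\|g*f_k-f_k\|^2\,dg\longrightarrow0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: return to $\Gamma$.}
Fix $\gamma$, and a set $B\subset G/\Gamma$ of positive measure with $\sigma(B)$ bounded. Take $K\supset\sigma(B)\gamma\sigma(B)^{-1}$. By \eqref{eq:subst}, the integral in \eqref{eq:almost} is at least
\[
\int_B\int_B\int_S|f_k(y,x)+\delta(\gamma,x)-f_k(y',\gamma x)|^2\,d\mu(x)\,dy\,dy'.
\]
Let $h_k(x)$ be the average of $f_k(y,x)$ over $y\in B$. By Cauchy--Schwarz, $h_k\circ\gamma-h_k\to\delta(\gamma,\cdot)$ in $L^2(S)$. So $\delta(\gamma,\cdot)$ is orthogonal to the $\gamma$-invariant functions, and Birkhoff's theorem finishes the proof.
\end{proof}

\section{Dynamical cocycle super-rigidity}\label{sec:main}

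\begin{theorem}\label{thm:main}
Under Assumptions \ref{std} and \ref{std2}, let $\beta:D\times S\to\GL(d,\R)$ be an $L^p$-integrable cocycle, where $p\ge1$ if $D=G$ and $p\ge2$ if $D=\Gamma$. Then there are a rational representation $\pi:G\to\GL(d,\R)$, a measurable map $\phi:S\to\GL(d,\R)$, an amenable real algebraic group $C$ and a cocycle $c:D\times S\to C$ such that the following hold for every $g\in D$ and almost every $x$.
\begin{enumerate}[label=(\alph*)]
\item $\beta(g,x)=\phi(gx)\,\pi(g)\,c(g,x)\,\phi(x)^{-1}$.
\item $\Sp(\beta_g)=\Sp(\pi(g))$.
\item The Lyapunov subspace of $\beta_g$ at $x$ with exponent $\lambda$ is the image under $\phi(x)$ of the corresponding subspace of $\pi(g)$.
\item The algebraic hull of $\beta$ has a Levi decomposition $L_0\ltimes U$, and $c=\Ecal\cdot u$. Here $\Ecal$ is a cocycle into an amenable subgroup $C_0<L_0$, and $u$ takes values in the unipotent radical $U$.
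\item $\pi(G)$ commutes with $C_0$, with $U$ and with $C$.
\item $c$ is quasi $L^p$-integrable, and its Lyapunov exponents along $g$ are zero.
\end{enumerate}
\end{theorem}

\subsection{The super-rigidity homomorphism}

In this subsection $D=G$.

\begin{lem}[Margulis]\label{lem:finite}
Every $A$-invariant section of a $G$-bundle $E$ lies in a finite dimensional $G$-invariant subspace of $\Sec(E)$.
\end{lem}

\begin{proof}
Let $W\subset\Sec(E)$ be finite dimensional and $A$-invariant. The $A_\alpha$-equivariant linear maps $W\to\Sec(E)$ are the $A_\alpha$-invariant sections of $\Hom(S\times W,E)$. They form a finite dimensional space, by Lemmas \ref{lem:sections} and \ref{lem:ergodic}. This space contains $w\mapsto z\cdot w$ for every $z\in Z_\alpha$. So $Z_\alpha\cdot W$ spans a finite dimensional space, which is again $A$-invariant. Start with the span of the given section and iterate, using \eqref{eq:bruhat}.
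\end{proof}

\begin{prop}\label{prop:key}
Let $E$ be an $L^1$ $G$-bundle. There is a homomorphism of Lie algebras $\Pi:\glie\to\Sec(\End E)$ such that $g\cdot\Pi(Y)=\Pi(\Ad(g)Y)$ for all $g$ and $Y$, and $\Pi(H)=\Lambda(\exp H)$ for all hyperbolic $H$.
\end{prop}

\begin{proof}
Let $\Fcal\subset\Sec(\End E)$ be the span of the sections $\Lambda(\exp H)$ with $H$ hyperbolic. By Lemma \ref{lem:group}(1), $\Fcal$ is $G$-invariant, and $\Lambda(\exp H)$ is $A$-invariant when $H\in\alie$. By Lemma \ref{lem:finite}, $\Fcal$ is a sum of finite dimensional $G$-modules. In particular $\glie$ acts on it. For hyperbolic $H$, the eigenvectors of $H$ span $\Fcal$, so Lemma \ref{lem:funct}(3) gives
\begin{equation}\label{eq:key}
H\cdot s=[\Lambda(\exp H),s]\qquad\text{for all }s\in\Fcal.
\end{equation}

We claim that $\Fcal^G=0$. By complete reducibility there is a $G$-equivariant projection $\pr:\Fcal\to\Fcal^G$. For $H\in\alie$ we have $\sum_{w\in\Wcal}wH=0$, and each $wH$ is conjugate to $H$. By Lemma \ref{lem:group}(1) and (2),
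\[
0=\sum_{w\in\Wcal}\pr\Lambda(\exp wH)=|\Wcal|\,\pr\Lambda(\exp H).
\]
So $\pr=0$, which proves the claim.

Now for each $Y\in\glie$ there is a unique $\Pi(Y)\in\Fcal$ with
\[
Y\cdot s=[\Pi(Y),s]\qquad\text{for all }s\in\Fcal.
\]
Existence follows from \eqref{eq:key}, because hyperbolic elements span $\glie$. For uniqueness, suppose that $z\in\Fcal$ commutes with $\Fcal$. By \eqref{eq:key}, $H\cdot z=0$ for all hyperbolic $H$, so $z\in\Fcal^G=0$.

By uniqueness, $\Pi$ is linear and $G$-equivariant, and $\Pi(H)=\Lambda(\exp H)$ for hyperbolic $H$. Differentiating the equivariance gives
\[
\Pi([Y,Y'])=Y\cdot\Pi(Y')=[\Pi(Y),\Pi(Y')].\qedhere
\]
\end{proof}

\subsection{The error term}

\begin{lem}\label{lem:error}
Let $\pi$ be a representation of $G$ on $\R^d$, and let $c$ be a $D$-cocycle with values in the centralizer of $\pi(G)$. If $E_{\pi c}$ is $L^p$, then so is $E_c$, and $\Lambda_{\pi c}(g)=\Lambda_\pi(g)+\Lambda_c(g)$ for all $g\in D$.
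\end{lem}

\begin{proof}
Let $R$ be the algebra of matrices commuting with $\pi(G)$. Then $S\times R$ is an invariant subbundle of the $L^p$ bundle $\Hom(E_\pi,E_{\pi c})$, and $g$ acts on it by $T\mapsto c(g,x)T$. For each $v\in\R^d$, the map $T\mapsto Tv$ from $S\times R$ to $E_c$ is equivariant. Letting $v$ run over a basis shows that $E_c$ is a quotient of a sum of $d$ copies of $S\times R$, so it is $L^p$. Lemma \ref{lem:funct}(1) and (2), applied at $T=1$, give $\Lambda_c(g)v=(\Lambda_{\pi c}(g)-\Lambda_\pi(g))v$.
\end{proof}

\begin{lem}\label{lem:line}
Let $D=G$, and let $E$ be an $L^1$ bundle with $\Lambda(a)=0$ for all $a\in A$. Then every $A$-invariant line subbundle $\ell\subset E$ is $G$-invariant.
\end{lem}

\begin{proof}
Fix a root $\alpha$. The translates of $\ell$ by $Z_\alpha$ are $A_\alpha$-invariant. Choose a maximal family $\ell=\ell_1,\dots,\ell_k$ of them that is independent almost everywhere. Since $A_\alpha$ is ergodic, $W=\ell_1\oplus\dots\oplus\ell_k$ contains all the translates, so it is $Z_\alpha$-invariant. The projection $q$ of $W$ onto $\ell$ along the other $\ell_i$ belongs to $M=\Sec(\End W)^{A_\alpha}$. This is a finite dimensional $Z_\alpha$-module by Lemma \ref{lem:sections}.

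A non-zero $Y\in\glie_\alpha$ lies in an $\mathfrak{sl}_2$-triple $(H,Y,Y')$ with $H\in\alie$ and $Y'\in\glie_{-\alpha}$. So $H$ is diagonalizable over $\R$ on $M$, and its eigenvalues vanish by Lemma \ref{lem:funct}(3). Thus $H$ acts as zero, and so does $Y=\frac12[H,Y]$. Hence $\exp Y$ fixes $q$ and preserves its image $\ell$. The elements $\exp Y$, over all roots, generate $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first reduce the theorem to the following statement.

\begin{prop}\label{prop:red}
Let $L$ be a real algebraic group and $\beta:D\times S\to L$ a quasi $L^p$-integrable cocycle, with $p$ as in Theorem \ref{thm:main}. Then (a) holds with a rational homomorphism $\pi:G\to L$, a measurable map $\phi:S\to L$, and a cocycle $c$ into an amenable algebraic subgroup $C<L$ centralizing $\pi(G)$. Moreover $\Lambda_c(g)=0$ for all $g\in D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:red}]
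Conjugate $\beta$ into its algebraic hull $L$ and apply the proposition. This gives (a), and Lemma \ref{lem:error} gives (f). By the same lemma and Lemma \ref{lem:funct}(1), $\Lambda_\beta(g)=\phi\,\Lambda_\pi(g)\,\phi^{-1}$. This is (b) and (c).

By minimality, $L$ is the Zariski closure of $\pi(G)C$. Take a Levi decomposition $C=C_0\ltimes U$, and let $L_0$ be the Zariski closure of $\pi(G)C_0$. As $\pi(G)$ commutes with $C$, the group $L_0$ is reductive and $U$ is normal in $L$. So $L=L_0\ltimes U$ is a Levi decomposition. Taking $\Ecal$ to be the projection of $c$ to $C_0$ gives (d) and (e).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red} for $D=G$]
Apply Proposition \ref{prop:key} to $E_\beta$. By Lemma \ref{lem:funct}(4), evaluating $\Pi$ at almost every $x$ gives a homomorphism $\glie\to\llie$. By \ref{A2} it integrates to $\pi_x:G\to L$. The equivariance of $\Pi$ says that
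\begin{equation}\label{eq:equiv}
\beta(g,x)\,\pi_x(h)\,\beta(g,x)^{-1}=\pi_{gx}(ghg^{-1})\qquad\text{for all }h\in G.
\end{equation}
So the $L$-conjugacy class of $\pi_x$ is $G$-invariant. There are countably many classes, so by ergodicity $\pi_x=\phi(x)\pi\phi(x)^{-1}$ for a single $\pi$ and a measurable $\phi:S\to L$.

Define $c$ by (a). By \eqref{eq:equiv}, $c$ takes values in the centralizer $Z$ of $\pi(G)$ in $L$, and therefore it is a cocycle. By Lemma \ref{lem:group}(3),
\[
\Lambda_{\pi c}(g)=\phi^{-1}\,\Pi(\log g_h)\,\phi=d\pi(\log g_h)=\Lambda_\pi(g).
\]
Lemma \ref{lem:error} now shows that $E_c$ is $L^1$ and that $\Lambda_c(g)=0$.

By Lemma \ref{lem:ergodic}, $A$ is ergodic. By \ref{A4} we may multiply $\phi$ by a $Z$-valued map so that $c|_{A\times S}$ takes values in an amenable algebraic group $C<Z$. By \ref{A1}, $C$ is the stabilizer of a line $\ell$ in a sum of tensor powers of $\R^d$. The corresponding sum of tensor powers of $E_c$ has zero Lyapunov operators, and $S\times\ell$ is an $A$-invariant subbundle of it. By Lemma \ref{lem:line} this subbundle is $G$-invariant. So all of $c$ takes values in $C$.
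\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red} for $D=\Gamma$]\

\noindent\textbf{Step 1: descent.}
By Section \ref{sec:ind}, the case of $G$ applies to the induced cocycle $\tilde\beta$. It yields $\pi$, $C$ and a map $\tilde\phi:X\to L$. Since $\pi(G)$ centralizes $C$, it acts on $L/C$ on the right. Put $f(y,x)=\tilde\phi(y,x)\pi(\sigma(y))C\in L/C$. Substituting \eqref{eq:subst} in (a) for $\tilde\beta$, and using Fubini's theorem, gives
\[
f(y',\gamma x)=\beta(\gamma,x)\,f(y,x)\,\pi(\gamma)^{-1}
\]
for all $\gamma\in\Gamma$ and almost all $(y,y',x)$. Taking $\gamma=e$ shows that $f$ depends only on $x$. Write $f=\phi(x)C$ with $\phi:S\to L$ measurable. The displayed identity is then (a) for $\beta$, with a cocycle $c$ into $C$. By Lemma \ref{lem:error}, $E_c$ is $L^2$.

\smallskip
\noindent\textbf{Step 2: the exponents of $c$.}
Let $C^\circ$ be the identity component of the Lie group $C$, and let $I$ be the finite group $C/C^\circ$. Let $\Gamma$ act on $\widehat S=S\times I$ by $\gamma(x,j)=(\gamma x,c(\gamma,x)j)$. It is enough to show that $\Lambda_c(\gamma)=0$ after pulling back to $\widehat S$.

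Functions on the induced space $\widehat X=X\times I$ are sections of a $G$-bundle of rank $|I|$ over $X$. For a rank one factor $F$, Lemma \ref{lem:sections} shows that $L^2(\widehat X)^{F^c}$ is a finite dimensional unitary $G$-module. It is therefore trivial, so Theorem \ref{thm:R} applies to $\widehat S$.

Over $\widehat S$, a section $I\to C$ conjugates $c$ into $C^\circ$. By \ref{A3}, the bundle then has an invariant flag such that the cocycle acts by similarities on each successive quotient. Consider one such quotient. By Lemma \ref{lem:funct}(4), $\Lambda(\gamma)$ on it is a scalar plus a skew-symmetric map. Being diagonalizable over $\R$, it is a scalar. Its trace is $\lim\delta(\gamma^m,\cdot)/m$, where $\delta=\ln|\det|$ is measured in norms that make the quotient $L^2$. This limit is $0$ by Theorem \ref{thm:R}.

Thus $\Lambda_c(\gamma)$ is diagonalizable, preserves the flag and vanishes on each successive quotient. Hence it is zero.
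\end{proof}

\end{document}
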